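\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\wedgep}{\mathsf{\Lambda}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\bl}{\mathbb{L}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\shu}{\mathscr{U}}
\newcommand{\schf}{\mathcal{F}}
\newcommand{\schp}{\mathcal{P}}
\newcommand{\schq}{\mathcal{Q}}
\newcommand{\schx}{\mathcal{X}}
\newcommand{\hyp}{\mathsf{H}}
\newcommand{\Ku}{\textbf{\textup{Ku}}}
\newcommand{\defi}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
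\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[L-equivalence of double EPW sextics]{Hilbert squares of GM fourfolds and L-equivalence of double EPW sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J42 14J45 14C05}
\keywords{Gushel--Mukai varieties, double EPW sextics, Grothendieck ring of varieties}

\begin{document}

\begin{abstract}
We prove a Galkin--Shinder relation for Gushel--Mukai fourfolds. It expresses the class of the double dual EPW sextic in the Grothendieck ring of varieties through the Hilbert square of the fourfold, provided the fourfold contains a surface on which the second Chern class of the tautological bundle has odd degree. We deduce that a double EPW sextic is L-equivalent to its dual along infinitely many divisors of the moduli space. This gives infinitely many $19$-dimensional families of non-birational L-equivalent hyperk\"ahler fourfolds which come neither from twisted K3 surfaces nor from cubic fourfolds. It also gives non-isomorphic K3 surfaces of Picard rank one and arbitrarily large degree with L-equivalent Hilbert squares.
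\end{abstract}

\maketitle

\section{Introduction}
This article compares a double EPW sextic with its dual in the Grothendieck ring of varieties, by relating both to the Hilbert square of a Gushel--Mukai fourfold.

The base field is $\bc$ unless another one is named.

\subsection{GM fourfolds and EPW sextics}
An ordinary \emph{Gushel--Mukai (GM) fourfold} is a smooth four-dimensional intersection
$$X=\Gr(2,V_5)\cap\bp(W)\cap Q,$$
where $W\subset\wedgep^2V_5$ is a hyperplane and $Q$ is a quadric. We write $\shu_X$ for the restriction of the tautological rank two bundle. The quadrics in $\bp(W)$ through $X$ form a six-dimensional space $V_6$, and $X$ determines a Lagrangian subspace $A=A(X)\subset\wedgep^3V_6$ \cite{IM11,DK18}. O'Grady \cite{OG06,OG08} attaches to $A$ the \emph{double EPW sextic} $\tilde Y_A$ and the \emph{double dual EPW sextic} $\tilde Y_{A^\perp}$. For general $A$ they are hyperk\"ahler fourfolds, and they depend on $20$ moduli.

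These two fourfolds are closely related. They are moduli spaces of objects in one K3 category: see Liu--Zhang \cite{LZ25} for Lagrangians of GM surfaces, and Li Bassi \cite{LB26} for the Kuznetsov component $\Ku(X)$ when both are smooth. In the smooth case they are derived equivalent \cite{KK23,LB26}, and both derived categories are equivalent to the symmetric square of $\Ku(X)$ \cite{LB26}.

\subsection{L-equivalence}
Let $K_0(\Var)$ be the Grothendieck ring of varieties and $\bl=[\ba^1]$. Two varieties $Z,Z'$ are \emph{L-equivalent} if $\bl^r([Z]-[Z'])=0$ for some $r$. Kuznetsov and Shinder \cite{KS18} conjectured that derived equivalent simply connected smooth projective varieties are L-equivalent. Meinsma \cite{Mei25} found hyperk\"ahler counterexamples, so the problem is now to decide which derived equivalences have a counterpart in $K_0(\Var)$.

The non-birational L-equivalent hyperk\"ahler manifolds known to us have two sources. One is K3 surfaces, such as those of degree $12$ \cite{HL18,IMOU20} and special ones of higher Picard rank \cite{KS18,KKM20}, together with their Hilbert schemes \cite{Oka21}. The other is special cubic fourfolds such as those of \cite{FL23}, through the relation
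\begin{equation}\label{eq:GS}
[Y^{[2]}]=[\bp^4][Y]+\bl^2[F_1(Y)]
\end{equation}
of Galkin and Shinder \cite{GS14} between a smooth cubic fourfold $Y$, its Hilbert square, and its variety of lines.

\subsection{Main results}
Our first result is the analogue of \eqref{eq:GS} for GM fourfolds.

\begin{theorem}\label{main-relation}
Let $X$ be an ordinary GM fourfold with Lagrangian $A$ such that $\tilde Y_{A^\perp}$ is smooth. Suppose that $X$ contains a surface $\Sigma$ with $c_2(\shu_X)\cdot\Sigma$ odd. Then the relation
$$[X^{[2]}]=[\Gr(2,4)][X]+\bl^2\big([\tilde Y_{A^\perp}]-1-\bl^4\big)$$
holds in $K_0(\Var)$ after multiplication by $\bl$.
\end{theorem}

To interpret this, invert $\bl$ and put $\bs_X=\bl^{-1}([X]-(1+\bl^2)^2)$, a class with the Hodge numbers of a K3 surface. The relation becomes
$$[\tilde Y_{A^\perp}]=\Sym^2\bs_X+\bl\,\bs_X,$$
which is the formula for the Hilbert square of a surface. Thus Theorem~\ref{main-relation} is the counterpart in $K_0(\Var)$ of the equivalence in \cite{LB26}.

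Call a Lagrangian $A$ \emph{regular} if it has no decomposable vectors and both $\tilde Y_A$ and $\tilde Y_{A^\perp}$ are smooth. Let $\Lambda_A\subset H^2(\tilde Y_A,\bz)$ be the orthogonal complement of the polarization for the Beauville--Bogomolov form. Call a regular $A$ \emph{odd} if there is a divisor class $w\in\Lambda_A$ with
$$(w,\Lambda_A)\subset2\bz\quad\textup{and}\quad w^2\equiv4\pmod 8.$$

\begin{theorem}\label{main-L}
For every odd Lagrangian $A$, one has $\bl^{10}\big([\tilde Y_A]-[\tilde Y_{A^\perp}]\big)=0$ in $K_0(\Var)$.
\end{theorem}

Odd Lagrangians fill infinitely many divisors in the moduli space, so they are Zariski dense. The next theorem shows that the resulting L-equivalences are non-trivial, and that the fourfolds are of neither of the two earlier kinds.

\begin{theorem}\label{main-families}
For all but finitely many odd $m>0$, there is a $19$-dimensional family of odd Lagrangians whose very general member $A$ satisfies
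$$\NS(\tilde Y_A)\cong\NS(\tilde Y_{A^\perp})\cong\langle2\rangle\oplus\langle-4m\rangle$$
and has the following properties.
\begin{itemize}
\item[(a)] If $m$ has a prime factor $p\equiv5\pmod8$, then $\tilde Y_A$ and $\tilde Y_{A^\perp}$ are not birational, and $[\tilde Y_A]\neq[\tilde Y_{A^\perp}]$.
\item[(b)] If $15\mid m$ and $9\nmid m$, then neither fourfold is birational to a smooth projective moduli space of stable twisted sheaves on a K3 surface, or to the variety of lines on a smooth cubic fourfold.
\end{itemize}
\end{theorem}

Other values of $m$ give a statement about K3 surfaces.

\begin{corollary}\label{main-K3}
For all but finitely many positive integers $a\equiv\pm3\pmod{10}$, a very general K3 surface $S$ of degree $2a^2+2$ has a Fourier--Mukai partner $S'$ such that $S^{[2]}$ and $S'^{[2]}$ are L-equivalent and not birational.
\end{corollary}

\subsection{The method and its limit}
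Iliev and Manivel \cite{IM11} constructed from $X$ a family of quadric threefolds with discriminant the dual EPW sextic; see also \cite{DK24}. We show that the points of these quadrics compute $[X]$ and that their lines compute $[X^{[2]}]$. The second count follows the idea behind \eqref{eq:GS}, which was extended to intersections of two quadrics in \cite{Shah}.

Neither count determines $[\tilde Y_{A^\perp}]$ by itself, because a quadric bundle need not be Zariski locally trivial. However, the surface $\Sigma$ allows a hyperbolic reduction at every point of the base. Both counts then involve the same family of conics, and we eliminate its class. The use of hyperbolic reduction and odd multisections in $K_0(\Var)$ is due to Kuznetsov and Shinder \cite{KS18}. Finally, we compare $X$ with a dual GM fourfold by an incidence argument in the style of Borisov \cite{Bor18}. This step is an elementary shadow of the duality theorem of Kuznetsov and Perry \cite{KP23}.

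We do not settle the case of a very general Lagrangian.

\begin{question}\label{question}
Are $\tilde Y_A$ and $\tilde Y_{A^\perp}$ L-equivalent for every regular $A$?
\end{question}

Proposition~\ref{converse} shows that the hypothesis on $\Sigma$ is exactly what our reduction requires.

\section{GM varieties, EPW varieties, and the Grothendieck ring}
This section fixes notation and states the known results that we use.

\subsection{Lagrangian data}\label{sec:data}
Let $A\subset\wedgep^3V_6$ be a Lagrangian without decomposable vectors. We view the points of $\bp(V_6^\vee)$ as hyperplanes $U\subset V_6$ and set
$$Y^k_A=\{[v]\mid\dim A\cap(v\wedge\wedgep^2V_6)=k\},\qquad Y^k_{A^\perp}=\{U\mid\dim A\cap\wedgep^3U=k\}.$$
These strata are empty for $k\geq4$, and $Y^1_A$ is dense in an integral sextic hypersurface. Its double cover $\tilde Y_A$ is smooth exactly when $Y^3_A=\varnothing$. In that case $\tilde Y_A$ is a simply connected hyperk\"ahler fourfold of $K3^{[2]}$-type, and the cover is \'etale over $Y_A^1$ and bijective over the surface $Y_A^2$. See \cite{OG06} and \cite[Appendix B]{DK18}.

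By \cite[Section 3]{DK18}, ordinary GM fourfolds correspond to triples $(V_6,V_5,A)$, where $A$ has no decomposable vectors and $V_5\in Y^1_{A^\perp}$. Write $q_v$ for the quadratic form on $W$ given by $v\in V_6$. For $v\in V_5$ it is the Pl\"ucker form $q_v(x)=v\wedge x\wedge x$. For each $v\notin V_5$ there is a trivialization of $\det V_5$ for which
\begin{equation}\label{eq:A}
A=\{\alpha+v\wedge x\mid\alpha\in\wedgep^3V_5,\ x\in W,\ \alpha\wedge y=q_v(x,y)\textup{ for all }y\in W\}.
\end{equation}
In particular, such a $q_v$ has corank $k$ when $[v]\in Y^k_A$. The fivefold $M=\Gr(2,V_5)\cap\bp(W)$ is smooth. Equivalently, $W$ is the kernel of a skew form $\omega\in\wedgep^2V_5^\vee$ of rank four.

\begin{proposition}[{\cite[Proposition 3.28]{DK18}}]\label{dual-GM}
Let $[v]\in Y^1_A\setminus\bp(V_5)$. Let $Q'\subset\bp(\wedgep^2V_5^\vee)$ be the projective dual of the rank eight quadric $\{q_v=0\}\subset\bp(W)\subset\bp(\wedgep^2V_5)$. Then $X'=\Gr(2,V_5^\vee)\cap Q'$ is an ordinary GM fourfold with Lagrangian $A^\perp$.
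\end{proposition}

\subsection{Periods}\label{sec:periods}
Let $L=\hyp^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus\bz f$ be the $K3^{[2]}$ lattice, where $\hyp$ is the hyperbolic plane and $f^2=-2$. Let $a_i,b_i$ be the standard basis of the $i$-th copy of $\hyp$, and put
$$h=a_1+b_1,\qquad e=a_1-b_1,\qquad\Lambda=h^\perp.$$
Then $\Lambda$ is the orthogonal sum of $\bz e\oplus\bz f$ and a unimodular lattice. Let $r$ be the involution of $\Lambda$ which exchanges $e$ and $f$ and fixes the unimodular summand. A marking $H^2(\tilde Y_A,\bz)\cong L$ is always required to send the polarization to $h$.

\begin{theorem}[{O'Grady \cite{OG06}, \cite[Theorem 1.1]{OG08}}]\label{OG-periods}
The periods of the fourfolds $\tilde Y_A$ with $A$ regular contain a dense Zariski open subset of the $20$-dimensional quasi-projective period space. If $A$ is regular and $\sigma\in\Lambda_\bc$ is the period of $\tilde Y_A$ for some marking, then $r(\sigma)$ is the period of $\tilde Y_{A^\perp}$ for some marking.
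\end{theorem}

For a GM fourfold $X$, the pullback of $H^4(\Gr(2,V_5),\bz)$ has an orthogonal basis
$$u_1=\sigma_{1,1}=c_2(\shu_X),\qquad u_2=\sigma_2-\sigma_{1,1},\qquad u_1^2=u_2^2=2.$$
It is a primitive sublattice of the unimodular lattice $H^4(X,\bz)$, and its orthogonal complement is denoted by $H^4(X,\bz)_{00}$. The odd Betti numbers of $X$ vanish, and the even ones are $1,1,24,1,1$. See \cite{DIM15}.

\begin{theorem}[{Debarre--Kuznetsov \cite[Theorem 5.1]{DK19}}]\label{DK-periods}
If $\tilde Y_{A(X)}$ is smooth, then $H^4(X,\bz)_{00}$ and $\Lambda_{A(X)}$ are Hodge isometric, up to a Tate twist and the sign of the form.
\end{theorem}

\begin{theorem}[{Perry \cite[Corollary 1.2]{Per22}}]\label{IHC}
Every integral Hodge class in $H^4(X,\bz)$ is the class of an algebraic cycle.
\end{theorem}

\subsection{The Grothendieck ring}\label{sec:K0}
We often compute fibrewise. Let $T_1,\dots,T_n$ be varieties over a variety $B$ and let $P_i\in\bz[\bl]$. Suppose that $\sum P_i[(T_i)_b]=0$ in $K_0(\Var_{k(b)})$ for every scheme-theoretic point $b\in B$. Then $\sum P_i[T_i]=0$. Indeed, a relation at a generic point spreads out to an open set, and one concludes by noetherian induction.

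The symmetric square extends to an operation on $K_0(\Var)$ satisfying
$$\Sym^2(x+y)=\Sym^2x+xy+\Sym^2y,\qquad\Sym^2(\bl x)=\bl^2\Sym^2x;$$
see \cite[Lemma 4.4]{Got01}. For a smooth projective fourfold $X$ one has
\begin{equation}\label{eq:hilb}
[X^{[2]}]=\Sym^2[X]+(\bl+\bl^2+\bl^3)[X].
\end{equation}
We also use $[\Gr(2,4)]=(1+\bl^2)[\bp^2]$ and $[\Gr(2,5)]=(1+\bl^2)[\bp^4]$. The variety of lines on a projective scheme $T$ is denoted by $F_1(T)$.

\section{Hyperbolic reduction of quadric threefolds}
In this section we relate the points and the lines of a quadric threefold whose equation splits off a hyperbolic plane. We then show that, in a family with smooth total space, this condition need only be checked at the generic point.

\subsection{Points and lines}
Let $k$ be a field of characteristic zero, and let $Q\subset\bp^4_k$ be defined by a quadratic form $q$ of corank at most two.

\begin{definition}
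The \defi{discriminant scheme} $D_Q$ is empty if $q$ is non-degenerate, and is $\operatorname{Spec}k$ if $q$ has corank two. If $q$ has corank one, it is the \'etale $k$-scheme of degree two parameterizing the two families of planes on $Q$.
\end{definition}

\begin{proposition}\label{points-lines}
If $q$ has a hyperbolic plane as an orthogonal summand, then
$$\bl[F_1(Q)]=(1+\bl^2)\big([Q]-1-\bl^3\big)+\bl^3[D_Q]\quad\textup{in }K_0(\Var_k).$$

\begin{proof}
Write $q=xy+\bar q(z)$ with $z\in k^3$, and let $C\subset\bp^2$ be the conic $\bar q=0$. The open subset $y\neq0$ of $Q$ is the graph of $-\bar q$ over $\ba^3$. Its complement is the cone over $C$ with vertex $P=(1:0:0)$. Hence
$$[Q]=1+\bl^3+\bl[C].$$

There are three kinds of lines on $Q$. The lines through $P$ lie in the cone and are parameterized by $C$. The other lines in the cone are graphs of linear forms over lines in $C$, so they form a rank two vector bundle over $F_1(C)$. The lines not in the cone correspond to the affine lines in $\ba^3$ on which $\bar q$ is an affine function. These are the affine lines with direction in $C$, and they form a rank two vector bundle over $C$. Hence
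$$[F_1(Q)]=(1+\bl^2)[C]+\bl^2[F_1(C)].$$
Since $F_1(C)_{\mathrm{red}}\cong D_Q$, eliminating $[C]$ gives the claim.
\end{proof}
\end{proposition}

\subsection{Specialization}
A rational section of a quadric bundle may pass through the vertices of the singular fibres. The next statement gets around this.

\begin{proposition}\label{specialization}
Let $B$ be a smooth irreducible variety, and let $\schq\to B$ be the quadric bundle of a line-bundle-valued quadratic form $q$ on a vector bundle of rank five. Suppose that $\schq$ is smooth, that $q$ has corank at most two everywhere, and that the generic fibre has a rational point. Then for every scheme-theoretic point $b\in B$, the form $q_b$ over $k(b)$ has a hyperbolic plane as an orthogonal summand.

\begin{proof}
Let $(R,\mathfrak m,k)$ be the local ring of $b$, with regular parameters $t_1,\dots,t_c$. We write $\ord$ for the $\mathfrak m$-adic order, and identify the associated graded ring with $k[t_1,\dots,t_c]$. Over $R$ we can write
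$$q=q_0(u)+q'(z),\qquad u\in R^{5-j},\ z\in R^j,$$
where $j\leq2$ is the corank at $b$, the form $q_0$ is non-degenerate, and $q'$ has coefficients in $\mathfrak m$. It suffices to show that the reduction of $q_0$ is isotropic over $k$.

Write $q'\equiv\sum t_iq'_i$ modulo $\mathfrak m^2$, with forms $q'_i$ over $k$. The $q_i'$ have no common zero in $\bp^{j-1}_k$. Indeed, at the corresponding point of $\{u=0\}$ the equation $q$ would lie in the square of the maximal ideal, whereas $\schq$ is regular. It follows that $\sum t_iq_i'$ is anisotropic over $k(t_1,\dots,t_c)$. This is clear for $j\leq1$. For $j=2$, an isotropic vector would give, by Gauss's lemma, a factorization of $\sum t_iq'_i$ into two polynomials linear in $z$. One of them would have degree zero in $t$, and would divide every $q'_i$. Consequently
$$\ord q'(z)=2\ord z+1\quad\textup{for all }z\neq0.$$

Suppose that the reduction of $q_0$ is anisotropic over $k$. It is then anisotropic over $k(t_1,\dots,t_c)$, so $\ord q_0(u)=2\ord u$ for all $u\neq0$. By parity, $q_0(u)+q'(z)=0$ has no non-zero solution over $R$. This contradicts the existence of a rational point on the generic fibre.
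\end{proof}
\end{proposition}

\section{Double dual EPW sextics and Hilbert squares}
In this section we prove Theorem~\ref{main-relation}. We fix an ordinary GM fourfold $X$ and keep the notation of Section~\ref{sec:data}.

\subsection{The family of quadrics}
Let $V_4\subset V_5$ be a hyperplane. Since $\omega$ has rank four, it is non-zero on $V_4$. Thus
$$W_{V_4}=W\cap\wedgep^2V_4$$
has dimension five, and $W+\wedgep^2V_4=\wedgep^2V_5$. For $v\in V_4$ the form $q_v$ vanishes on $W_{V_4}$. We therefore obtain a pencil $V_6/V_4\to\Sym^2W_{V_4}^\vee$, whose base scheme is
$$X_{V_4}=X\cap\bp(\wedgep^2V_4)=X\cap\Gr(2,V_4).$$
The members of these pencils are parameterized by the $\bp^1$-bundle
$$B=\{(V_4,U)\in\bp(V_5^\vee)\times\bp(V_6^\vee)\mid V_4\subset U\}\longrightarrow\bp(V_5^\vee),$$
the point $(V_4,U)$ corresponding to the line $U/V_4$. Let $\schq\to B$ be the resulting family of quadrics, and let $\schf\to B$ be the relative variety of lines. The second projection identifies $B$ with the blow-up of $\bp(V_6^\vee)$ at the point $p=[V_5]\in Y^1_{A^\perp}$. Let $E\cong\bp(V_5^\vee)$ be the exceptional divisor.

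The following description goes back to \cite{IM11}; we include the short proof.

\begin{proposition}\label{corank}
Over a point $U\neq p$ of $Y^k_{A^\perp}$, the quadric has corank $k$. Over $E$ it has corank one along a hyperplane $\bp^3\subset E$ and is smooth elsewhere. Its discriminant scheme is split at every point of this hyperplane.

\begin{proof}
For $U\neq V_5$, write $U=V_4\oplus\bc v$ with $v\notin V_5$. Then $\wedgep^3U=\wedgep^3V_4\oplus(v\wedge\wedgep^2V_4)$, and $\wedgep^3V_4\subset\wedgep^3V_5$ is the annihilator of $\wedgep^2V_4$. By \eqref{eq:A}, an element of $A\cap\wedgep^3U$ is a vector $x\in W_{V_4}$ together with an extension of $q_v(x,-)\in W^\vee$ to a functional on $\wedgep^2V_5$ vanishing on $\wedgep^2V_4$. Such an extension exists exactly when $x$ is in the kernel of $q_v|_{W_{V_4}}$. It is unique because $W+\wedgep^2V_4=\wedgep^2V_5$. This proves the first assertion.

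Over $E$, the quadric is the section of the split Pl\"ucker quadric $\Gr(2,V_4)$ by the hyperplane $\omega|_{V_4}$. This hyperplane is tangent exactly when $\omega|_{V_4}$ has rank two, that is, when $\ker\omega\subset V_4$. A tangent section is a cone over a split quadric surface.
\end{proof}
\end{proposition}

\begin{proposition}\label{count-points}
The variety $\schq$ is smooth, and $[\schq]=[\bp^4]^2+\bl[\bp^2][X]$.

\begin{proof}
Let $\schp\to\bp(V_5^\vee)$ be the $\bp^4$-bundle with fibres $\bp(W_{V_4})$. The pencils define a section of a rank two bundle on the eightfold $\schp$. Its zero scheme is
$$\schx=X\times_{\Gr(2,V_5)}\Fl(2,4;V_5),$$
which is a $\bp^2$-bundle over $X$. Thus $\schx$ is smooth of codimension two, and $\schq$ is the blow-up of $\schp$ along $\schx$.
\end{proof}
\end{proposition}

\subsection{Lines and pairs of points}
The next identity holds for every ordinary GM fourfold.

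\begin{proposition}\label{count-lines}
One has $[\schf]=[X^{[2]}]+\bl[\bp^2]\big([\bp^4]+\bl^2\big)$.

\begin{proof}
Let $\Gamma$ be the variety of pairs $(V_4,\ell)$ with $\ell\subset\bp(W_{V_4})$ a line. Let $\Gamma_i\subset\Gamma$ be the locus where the restriction map
$$\rho\colon V_6/V_4\longrightarrow H^0(\ell,\sho_\ell(2))$$
has rank $i$. The fibre of $\schf\to\Gamma$ is $\bp(\ker\rho)$, so $[\schf]=[\Gamma_1]+[\bp^1][\Gamma_0]$.

Let $H$ be the variety of pairs $(V_4,\xi)$ with $\xi\subset X_{V_4}$ a subscheme of length two. Taking the line $\langle\xi\rangle$ spanned by $\xi$ defines a morphism $H\to\Gamma$. Its fibre consists of the one-dimensional subspaces of $H^0(\ell,\sho_\ell(2))$ which contain the image of $\rho$. Hence $[H]=[\Gamma_1]+[\bp^2][\Gamma_0]$.

The locus $\Gamma_0$ consists of the pairs with $\ell\subset X$. Such a line has the form $\bp(V_1\wedge V_3)$ with $V_1\subset V_3$, and the condition on $V_4$ is $V_3\subset V_4$. So $[\Gamma_0]=[\bp^1][F_1(X)]$ and
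\begin{equation}\label{eq:H1}
[H]=[\schf]+\bl^2[\bp^1][F_1(X)].
\end{equation}

Now project $H$ to $X^{[2]}$. The fibre over $\xi$ is the projectivized kernel of the evaluation map $V_5^\vee\to H^0(\xi,\shu_X^\vee|_\xi)$. This map has rank three or four. It has rank three exactly when $\xi$ lies in a plane $\Gr(2,V_3)$, which happens exactly when $\langle\xi\rangle\subset M$. Let $N\subset X^{[2]}$ be this locus, so that $[H]=[X^{[2]}]+\bl[N]$. As $X$ is a quadric section of $M$, the morphism $N\to F_1(M)$ has fibre $\bp^2$ over $F_1(X)$ and is bijective elsewhere. Therefore
\begin{equation}\label{eq:H2}
[H]=[X^{[2]}]+\bl[F_1(M)]+\bl^2[\bp^1][F_1(X)].
\end{equation}
Comparing \eqref{eq:H1} with \eqref{eq:H2} gives $[\schf]=[X^{[2]}]+\bl[F_1(M)]$.

Finally, $F_1(M)$ is the variety of flags $V_1\subset V_3$ with $\omega(V_1,V_3)=0$. Its projection to $\bp(V_5)$ has fibre $\Gr(2,4)$ over $\ker\omega$ and fibre $\bp^2$ elsewhere. Thus $[F_1(M)]=[\bp^2]([\bp^4]+\bl^2)$.
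\end{proof}
\end{proposition}

\subsection{The relation}
\begin{proof}[Proof of Theorem~\ref{main-relation}]
Let $K$ be the function field of $\bp(V_5^\vee)$. The generic base scheme $X_{V_4}\subset X_K$ is the zero scheme of a section of $\shu_X^\vee$. Intersecting it with $\Sigma_K$ gives a zero-cycle on $X_{V_4}$ of odd degree $c_2(\shu_X)\cdot\Sigma$. Every member of the pencil contains $X_{V_4}$, so the generic fibre of $\schq\to B$ has a zero-cycle of odd degree. By Springer's theorem \cite[Theorem VII.2.7]{Lam05} it has a rational point.

Since $Y^3_{A^\perp}=\varnothing$, Propositions~\ref{corank} and~\ref{count-points} verify the other hypotheses of Proposition~\ref{specialization}. Hence Proposition~\ref{points-lines} applies at every scheme-theoretic point of $B$, and
\begin{equation}\label{eq:integrated}
\bl[\schf]=(1+\bl^2)\big([\schq]-(1+\bl^3)[B]\big)+\bl^3[D].
\end{equation}
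Here $D$ is the disjoint union of the corank two locus and the discriminant double cover of the corank one locus.

Let $D^\circ$ be the part of $D$ over $Y^\circ=Y^1_{A^\perp}\setminus\{p\}$, and put $\mathbf z=[D^\circ]+[Y^2_{A^\perp}]+2$. By Proposition~\ref{corank},
$$[D]=\mathbf z-2+2[\bp^3]=\mathbf z+2\bl[\bp^2].$$
By Proposition~\ref{count-points} and $[B]=[\bp^1][\bp^4]$,
$$[\schq]-(1+\bl^3)[B]=\bl^2[\bp^4]+\bl[\bp^2][X].$$
Substituting these two formulas and Proposition~\ref{count-lines} into \eqref{eq:integrated} gives
\begin{equation}\label{eq:z}
\bl[X^{[2]}]=\bl[\Gr(2,4)][X]+\bl^3(\mathbf z-1-\bl^4).
\end{equation}

It remains to show that $\mathbf z=[\tilde Y_{A^\perp}]$. The preimage of $Y^\circ$ in the smooth simply connected fourfold $\tilde Y_{A^\perp}$ has complement of codimension two. It is therefore the universal cover of $Y^\circ$, and it suffices to prove that the \'etale double cover $D^\circ\to Y^\circ$ is connected. By \eqref{eq:hilb} and \eqref{eq:z}, the class $\bl^2\mathbf z$ has the same virtual Poincar\'e polynomial as
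$$\Sym^2[X]-(1+\bl^2+\bl^4)[X]+\bl^2+\bl^6.$$
Its coefficient in degree $12$ is $25-25+1=1$. This coefficient is the number of four-dimensional components of $D^\circ$, so $D^\circ$ is connected.
\end{proof}

\section{L-equivalence of dual double EPW sextics}
In this section we prove Theorem~\ref{main-L} by applying Theorem~\ref{main-relation} to two dual GM fourfolds.

\subsection{Dual fourfolds}
\begin{proposition}\label{dual-L}
Let $X$ and $X'$ be as in Proposition~\ref{dual-GM}. Then
$$\bl^4[X]=\bl^4[X']\quad\textup{and}\quad\bl^8[X^{[2]}]=\bl^8[X'^{[2]}].$$

\begin{proof}
Put $G=\Gr(2,V_5)$ and consider
$$I=\{(x,y)\in G\times Q'\mid\langle x,y\rangle=0\}.$$

First project to $Q'$. If the skew form $y$ has rank four, its isotropic planes either contain $\ker y$ or lift a Lagrangian plane of $V_5/\ker y$. They form a variety of class $(1+\bl^2)[\bp^3]=[M]$. If $y$ has rank two, that is, if $y\in X'$, they form the complement of an open Schubert cell, of class $[G]-\bl^6=[M]+\bl^4$. The quadric $Q'$ is a cone with vertex $[\omega]$ over a smooth quadric $\bar Q$ of dimension six. So $[Q']=[\bp^7]+\bl^4$ and
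$$[I]=([\bp^7]+\bl^4)[M]+\bl^4[X'].$$

Next project to $G$. The linear span of $Q'$ is the hyperplane dual to the point $\bp(\ker q_v)$. This point is not in $G$, since otherwise it would be a singular point of $X$. So every fibre is a proper hyperplane section of $Q'$, and there are three cases.
\begin{itemize}
\item If $x\notin M$, the hyperplane misses the vertex. The fibre is isomorphic to $\bar Q$ and has class $[\bp^6]+\bl^3$.
\item If $x\in M\setminus X$, the fibre is a cone over a smooth hyperplane section of $\bar Q$. That section has Witt index three over $k(x)$, so the fibre has class $[\bp^6]$.
\item If $x\in X$, the fibre is a cone over a tangent hyperplane section of $\bar Q$ and has class $[\bp^6]+\bl^4$.
\end{itemize}
Hence
$$[I]=[\bp^6][G]+\bl^3([G]-[M])+\bl^4[X].$$
The polynomial terms in the two expressions agree, because
$$[\bp^6][\bp^4]+\bl^7=([\bp^7]+\bl^4)[\bp^3].$$
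This proves the first equality. Applying $\Sym^2$ to it and using \eqref{eq:hilb} gives the second.
\end{proof}
\end{proposition}

\subsection{Odd Lagrangians}
\begin{proposition}\label{odd-surface}
Let $A$ be odd. Then $A^\perp$ is odd, and every ordinary GM fourfold $X$ with Lagrangian $A$ contains a surface $\Sigma$ with $c_2(\shu_X)\cdot\Sigma$ odd.

\begin{proof}
Oddness depends only on the Hodge lattice $\Lambda_A$, so the first assertion follows from Theorem~\ref{OG-periods}.

The non-zero elements $e/2$, $f/2$, $(e+f)/2$ of $\Lambda^\vee/\Lambda$ have squares $-1/2$, $-1/2$, $-1$ modulo $2\bz$. If $w$ is as in the definition of oddness, then $w/2$ represents the third element, which is the only non-zero one with integral square. By Theorem~\ref{DK-periods}, we may view $w$ as a Hodge class in $H^4(X,\bz)_{00}$.

The unimodular lattice $H^4(X,\bz)$ identifies the discriminant groups of $H^4(X,\bz)_{00}$ and $\bz u_1\oplus\bz u_2$, preserving their $\bq/\bz$-valued forms up to sign. In the second group, the only non-zero element with integral square is $(u_1+u_2)/2$. Hence
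$$\gamma=\tfrac12(w+u_1+u_2)$$
is an integral Hodge class, and $\gamma\cdot u_1=1$. By Theorem~\ref{IHC}, $\gamma$ is an integral combination of classes of surfaces. One of them has odd intersection with $u_1=c_2(\shu_X)$.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main-L}]
Choose $V_5\in Y^1_{A^\perp}$ and $[v]\in Y_A^1\setminus\bp(V_5)$. These give ordinary GM fourfolds $X$ and $X'$ as in Proposition~\ref{dual-GM}, with Lagrangians $A$ and $A^\perp$. By Proposition~\ref{odd-surface}, Theorem~\ref{main-relation} applies to both. Thus
$$\bl^{10}\big([\tilde Y_{A^\perp}]-[\tilde Y_A]\big)=\bl^8\big([X^{[2]}]-[X'^{[2]}]\big)-\bl^8[\Gr(2,4)]\big([X]-[X']\big),$$
and the right-hand side vanishes by Proposition~\ref{dual-L}.
\end{proof}

\section{Non-birational pairs and the remaining case}
In this section we prove Theorem~\ref{main-families} and Corollary~\ref{main-K3}, and then return to Question~\ref{question}.

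\subsection{The families}
For $m=2k+1>0$ put
$$w_m=e+f+2a_2-2kb_2\in\Lambda.$$
Then $w_m^2=-4m$, $(w_m,\Lambda)\subset2\bz$ and $r(w_m)=w_m$. The coefficients of $f$ and $a_1$ show that
$$N_m=\bz h\oplus\bz w_m\cong\langle2\rangle\oplus\langle-4m\rangle$$
is primitive in $L$. Its orthogonal complement $T_m$ has rank $21$ and is preserved by $r$.

The periods in $T_m\otimes\bc$ define an algebraic divisor $\mathcal D_m$ of the period space. These divisors have no common components, since their very general points have non-isometric N\'eron--Severi lattices. By Theorem~\ref{OG-periods}, for all but finitely many $m$ a general point of $\mathcal D_m$ is the period of $\tilde Y_A$ for a regular $A$. Such an $A$ is odd.

Fix such an $m$ and a very general period $\sigma\in T_m\otimes\bc$. Mark $Z=\tilde Y_A$ and $Z'=\tilde Y_{A^\perp}$ so that their periods are $\sigma$ and $r(\sigma)$. Both have N\'eron--Severi lattice $N_m$ and transcendental lattice $T_m$.

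\begin{proposition}\label{nonbirational}
If $m>1$ and $Z$ is birational to $Z'$, then $2$ or $-2$ is a square modulo $m$.

\begin{proof}
Write $w=w_m$. A birational map induces a Hodge isometry of second cohomology groups, hence an isometry $\psi$ of $L$ with $\psi(\sigma)\in\bc\,r(\sigma)$. It preserves $N_m$ and $T_m$. As $T_m$ has odd rank, its only Hodge isometries are $\pm1$ \cite[Corollary 3.3.5]{Huy16}. After changing the sign of $\psi$, we may therefore assume that $\psi=r$ on $T_m$.

Since $(f,w)=-2$, the vector $f-w/2m$ lies in $T_m\otimes\bq$, and $r$ sends it to $e-w/2m$. Thus
$$\psi(f)=e+z,\qquad\textup{where }z=\frac{\psi(w)-w}{2m}.$$
In particular $z\in L\cap(N_m\otimes\bq)=N_m$. The class of $f/2$ generates $L^\vee/L\cong\bz/2$, so $\psi(f)\equiv f$ modulo $2L$. Hence $z\equiv f-e\equiv w$ modulo $2L$. As $N_m$ is primitive, $z=2xh+sw$ with $x\in\bz$ and $s$ odd.

The equality $(w+2mz)^2=w^2$ now reads
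$$s(1+ms)=2x^2.$$
The two factors on the left are non-zero and coprime, and $s$ is odd. So $1+ms=\pm2y^2$ for an integer $y$, and reduction modulo $m$ gives the claim.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main-families}]
The families were constructed above.

(a) Neither $2$ nor $-2$ is a square modulo a prime $p\equiv5\pmod8$. So $Z$ and $Z'$ are not birational by Proposition~\ref{nonbirational}. They are not uniruled, so by uniqueness of the maximal rationally connected quotient they are not stably birational either. The theorem of Larsen and Lunts \cite{LL03} then gives $[Z]\not\equiv[Z']$ modulo $\bl$.

(b) The second cohomology of a four-dimensional moduli space as in the statement is the orthogonal complement of an algebraic vector of square $2$ in a twisted Mukai lattice \cite{Yos06}. That lattice contains the isotropic algebraic class of a point. So if $Z$ or $Z'$ were birational to such a space, $\langle2\rangle\oplus N_m$ would be isotropic. But $x^2+y^2=2mz^2$ has no non-zero rational solution when $3$ divides $m$ exactly once.

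The variety of lines on a cubic fourfold carries a divisor class of square $6$ \cite{BD85}. There is no such class in $N_m$ when $5\mid m$, because $x^2-2my^2=3$ has no solution modulo $5$.
\end{proof}

\subsection{Hilbert squares of K3 surfaces}
\begin{proof}[Proof of Corollary~\ref{main-K3}]
Put $m=(a^2+1)/2$, which is odd and divisible by $5$. Take $Z$ and $Z'$ as above. The class $\delta=ah+w_m\in N_m$ has square $-2$ and is congruent to $f$ modulo $2L$. Hence $L=\delta^\perp\oplus\bz\delta$, and $\delta^\perp$ is the K3 lattice.

The periods $\sigma$ and $r(\sigma)$ in $\delta^\perp\otimes\bc$ define K3 surfaces $S$ and $S'$. Both have Picard lattice $N_m\cap\delta^\perp\cong\langle4m\rangle$, and $4m=2a^2+2$. As $\sigma$ varies, $S$ runs over the very general K3 surfaces of this degree. The involution $r$ is a Hodge isometry between the transcendental lattices of $S$ and $S'$, so they are Fourier--Mukai partners \cite{Orl97}.

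By the Torelli theorem for $K3^{[2]}$-type \cite[Corollary 9.9]{Mar11}, $Z$ is birational to $S^{[2]}$ and $Z'$ to $S'^{[2]}$. A birational map of projective hyperk\"ahler fourfolds is a composition of Mukai flops \cite{WW03}. Each flop replaces a plane by its dual, so $[Z]=[S^{[2]}]$ and $[Z']=[S'^{[2]}]$. The corollary now follows from Theorems~\ref{main-L} and~\ref{main-families}(a).
\end{proof}

\subsection{The remaining case}
The last statement explains why Question~\ref{question} needs another idea.

\begin{proposition}\label{converse}
The generic fibre of $\schq\to B$ has a rational point if and only if $X$ contains a surface $\Sigma$ with $c_2(\shu_X)\cdot\Sigma$ odd. In particular, it has none when $X$ is very general.

\begin{proof}
One implication was shown in the proof of Theorem~\ref{main-relation}. Conversely, the closure of a rational section gives a class in $\operatorname{CH}^3(\schq)$ of degree one on the fibres. By the blow-up formula,
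$$\operatorname{CH}^3(\schq)=\operatorname{CH}^3(\schp)\oplus\operatorname{CH}^2(\schx).$$
Classes in the first summand have even degree on a quadric fibre. The degree of a class in the second summand is its degree on a general $X_{V_4}$.

Let $\eta$ be the pullback to $\schx$ of the hyperplane class of $\bp(V_5^\vee)$. It is a relative hyperplane class for $\schx\to X$, and it is trivial on $X_{V_4}$. A class in $\operatorname{CH}^2(\schx)$ therefore has the form $\gamma_2+\gamma_1\eta+\gamma_0\eta^2$ with $\gamma_i\in\operatorname{CH}^i(X)$, and its degree on $X_{V_4}$ is $\gamma_2\cdot c_2(\shu_X)$. So this number is odd for some $\gamma_2$.

For very general $X$, the integral Hodge classes of degree four are spanned by $u_1$ and $u_2$, and both have even intersection with $c_2(\shu_X)$.
\end{proof}
\end{proposition}

\end{document}
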